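\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\cat{{\rm cat}\hskip1pt}
\def\secat{{\rm secat}}
\def\TC{{\rm TC}\hskip1pt}
\def\CP{{\mathbb{C}P}}
\def\Z{{\mathbb{Z}}}

\title[Q-sectional category in a fibration]{Q-sectional category in a fibration and the Scheerer-Stanley-Tanr\'e conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fern\'andez Su\'arez and Vandembroucq bounded the Q-sectional category of a map to the total space of a fibration by means of the Q-category of the base and an ordinary sectional category over the fibre. We prove that the latter can be replaced by its Q-version. The gain is unbounded: for all $1\leq q\leq n$ we construct a simply connected finite complex $Z$ with $Q\cat Z=q$ and $\cat Z=n$. These complexes also satisfy $\cat(Z\times S^m)=\cat Z+1$ for every $m\geq 1$. Hence the Scheerer-Stanley-Tanr\'e conjecture is false.
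\end{abstract}

\maketitle

\section{Introduction}

By stabilizing the Ganea fibrations of a space $X$ fibre by fibre, H. Scheerer, D. Stanley and D. Tanr\'e \cite{SST} obtained a non-increasing sequence of invariants $Q^k\cat X$. It starts at the Lusternik-Schnirelmann category $\cat X$, and its limit is denoted by $Q\cat X$. Their aim was to explain N. Iwase's counter-examples \cite{Iwase} to the Ganea conjecture. Let us say that $X$ satisfies the \emph{Ganea condition} if $\cat(X\times S^m)=\cat X+1$ for all $m\geq 1$. They conjectured that, for finite complexes, this condition is equivalent to $Q\cat X=\cat X$ (see also \cite{ISS}), and they proved this for two-cell complexes. L. Vandembroucq \cite{V} showed that $Q\cat X=\cat X$ always implies the Ganea condition. To our knowledge the converse has remained open.

L. Fern\'andez Su\'arez and L. Vandembroucq \cite{FV} extended the construction to sectional category and topological complexity. Their main formula \cite[Th. 3.8]{FV} concerns a fibration $F\to E\stackrel{\pi}{\to} B$, a map $g:C\to E$, and a map $f:A\to F$ whose composite with $F\to E$ factors through $g$. It reads
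\begin{equation}\label{old}
Q^k\secat(g)+1\leq (Q^k\cat(B)+1)(\secat(f)+1).
\end{equation}
For $k=0$ it contains the inequalities of K. Varadarajan \cite{Var} and of M. Farber and M. Grant \cite{FG}. Analogues for other variants of sectional category have appeared since (e.g. \cite{DG}), but we know of no improvement of (\ref{old}), in which the contribution of the fibre is not stabilized.

Our first result (Theorem \ref{fibration}) stabilizes this contribution, with no increase of $k$:
\begin{equation}\label{new}
Q^k\secat(g)+1\leq (Q^k\cat(B)+1)(Q^k\secat(f)+1).
\end{equation}
The proof, in Section \ref{properties}, uses a description of $Q^k\secat$ by open covers which we give in Section \ref{definitions}.

How much (\ref{new}) gains over (\ref{old}) depends on how far $Q\cat$ can be from $\cat$. The difference is $1$ in the two-cell examples of \cite{Iwase}, and we have found no proof in the literature that it is unbounded. In Section \ref{gap} we construct finite complexes of Q-category $1$ and of arbitrarily large category (Theorem \ref{large}). We then prove that high skeleta of their Ganea spaces satisfy the Ganea condition (Theorem \ref{ganea}). As a result (Theorem \ref{main}), \emph{for all $1\leq q\leq n$ there is a simply connected finite complex $Z$ with}
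$$Q\cat Z=q,\qquad \cat Z=n,\qquad \cat(Z\times S^m)=n+1\quad\mbox{\emph{for all} } m\geq 1.$$
Taking $q<n$ disproves the Scheerer-Stanley-Tanr\'e conjecture. The lower bound for the category comes from H. Miller's solution of the Sullivan conjecture \cite{Miller}, through a theorem of C. McGibbon \cite{McG}. We conclude with some examples and with a consequence for products with tori.

Spaces are compactly generated Hausdorff and have the homotopy type of a CW-complex, except that the source $K$ of a map $\varphi$ below may also be any metrizable space. Base points are non-degenerate. Results of \cite{FV} are numbered as in its arXiv version.

\section{Q-sectional category and open covers}\label{definitions}

\subsection{Sectional category and Ganea fibrations}\label{Ganeafibrations}
Let $f:A\to X$ and $\varphi:K\to X$ be maps. As in \cite{GGV}, $\secat_\varphi(f)$ is the least $n$ (or $\infty$) such that $K$ is covered by $n+1$ open sets on each of which $\varphi$ factors through $f$ up to homotopy. We denote by $g_n(f):G_n(f)\to X$ the fibrewise join of $n+1$ copies of the fibration associated to $f$. If $K$ is metrizable, then $\secat_\varphi(f)\leq n$ if and only if $\varphi$ lifts to $G_n(f)$ \cite{Schwarz}.

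When $X$ is path-connected and $f$ is $\ast\to X$, we write this fibration as $F_n(X)\to G_n(X)\stackrel{g_n}{\to}X$, and we omit $X$ when it is understood. We will need the following classical facts (see \cite{CLOT}, and \cite{Ginsburg}, \cite{RS} for the last one).
\begin{itemize}
\item[(G1)] $g_0$ is the path fibration $PX\to X$, $g_1$ is equivalent to the evaluation $\Sigma\Omega X\to X$, and $F_n$ is the join of $n+1$ copies of $\Omega X$.
\item[(G2)] There are closed cofibrations $G_n\subset G_{n+1}$ over $X$, and $F_n\subset F_{n+1}$ is null-homotopic. The map $g_{n+1}$ is equivalent to the map $G_n\cup CF_n\to X$ which extends $g_n$ and is constant on the cone. In particular $\cat G_n\leq n$.
\item[(G3)] The map $\bigcup_n G_n\to X$ is a weak equivalence. Over a field $\Bbbk$, the spectral sequence of this filtration has $E^1_s=H_*(G_s,G_{s-1})$ and $E^2_s={\rm Tor}_s^{H_*(\Omega X)}(\Bbbk,\Bbbk)$.
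\end{itemize}

\subsection{Fibrewise $Q$ construction}\label{Qconstruction}
Let $p:E\to X$ be a fibration with fibre $F$, and let $D^k$ be the unit disc, with boundary $S^{k-1}$. Consider the push-out
$$\Sigma^k_XE=(E\times D^k)\cup_{E\times S^{k-1}}(X\times S^{k-1}),$$
which is a space over $X$. A point of $Q^k_X(E)$ over $x\in X$ is a map $\omega$ from $D^k$ to the fibre of $\Sigma^k_XE$ over $x$ such that $\omega(u)=[x,u]$ for $u\in S^{k-1}$. The model used in \cite{V} and \cite[Section 2.2]{FV} has a cube in place of the disc, and the boundary sphere is collapsed onto another sphere by a homotopy equivalence. The two models are naturally fibre homotopy equivalent.

We recall from these references that $Q^k_X(E)\to X$ is a fibration with fibre $Q^k(F)\simeq\Omega^k\Sigma^kF$, and that the construction is natural and commutes with pull-backs. There are maps
\begin{equation}\label{sequence}
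E=Q^0_X(E)\to Q^1_X(E)\to Q^2_X(E)\to\cdots
\end{equation}
over $X$ which induce the usual stabilization maps on the fibres.

We say that a map $h:K\times D^k\to D^k$ is \emph{admissible} (on $K$) if $h(x,u)=u$ whenever $u\in S^{k-1}$. We then put
$$O(h)=\{(x,u)\in K\times D^k~|~|h(x,u)|<1\}$$
and denote by $\pi_h:O(h)\to K$ the projection. For $k=0$ we have $O(h)=K$. We also fix the map $r:D^k\to D^k$, $r(v)=v/\max(\frac12,|v|)$. It is the identity on $S^{k-1}$, and $|r(v)|=1$ exactly when $|v|\geq\frac12$.

\begin{prop}\label{lifting}
Let $K$ be metrizable. A map $\varphi:K\to X$ lifts to $Q^k_X(E)$ if and only if there is an admissible map $h$ such that $\varphi\pi_h$ lifts to $E$.
\end{prop}

\begin{proof}
A lift of $\varphi$ is the same as a map $\omega:K\times D^k\to\Sigma^k_XE$ over $\varphi$ with $\omega(x,u)=[\varphi(x),u]$ for $u\in S^{k-1}$. Given $\omega$, let $h$ be its composite with the projection $\Sigma^k_XE\to D^k$. Then $\omega$ sends $O(h)$ into $E\times{\rm int}\,D^k$, and its first component there is a lift of $\varphi\pi_h$.

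Conversely, let $\ell:O(h)\to E$ be a lift of $\varphi\pi_h$. Set
$$\omega(x,u)=\begin{cases}[\ell(x,u),rh(x,u)]&\mbox{if }|h(x,u)|<1,\\ [\varphi(x),rh(x,u)]&\mbox{if }|h(x,u)|>\frac12.\end{cases}$$
The two formulas are defined on open sets and agree on their intersection, where $|rh|=1$. They give the required map.
\end{proof}

\subsection{Definition of $Q\secat$ along a map}

\begin{defin}
For $f:A\to X$ and $\varphi:K\to X$, we denote by $Q^k\secat_\varphi(f)$ the least $n$ (or $\infty$) such that $\varphi$ lifts to $Q^k_X(G_n(f))$. For $X$ path-connected, we put $Q^k\cat(\varphi)=Q^k\secat_\varphi(\ast\to X)$.
\end{defin}

For $\varphi={\rm id}_X$ these are the invariants $Q^k\secat(f)$ of \cite{FV} and $Q^k\cat(X)$ of \cite{SST}. The diagonal $f=\Delta$ gives $Q^k\TC$. By (\ref{sequence}) all these numbers are non-increasing in $k$, hence eventually constant, and we drop the index $k$ to denote the limit. Applying Proposition \ref{lifting} to $G_n(f)$, we get:

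\begin{cor}\label{covers}
If $K$ is metrizable, then $Q^k\secat_\varphi(f)=\min_h\secat_{\varphi\pi_h}(f)$, where $h$ runs over the admissible maps $K\times D^k\to D^k$.
\end{cor}

\begin{rem}
This is in the spirit of the theorem of P.-M. Moyaux and L. Vandembroucq \cite{MV} which identifies $Q\cat(M)$ with a relative category of the pair $(M\times D^k,M\times S^{k-1})$ for large $k$.
\end{rem}

\section{Some properties of Qsecat}\label{properties}

In this section $k\geq 0$ is fixed. All the inequalities pass to the limit invariants.

\subsection{Basic properties}

\begin{prop}\label{basic}
Let $f:A\to X$ and $\varphi:K\to X$ be maps.
\begin{enumerate}
\item[(a)] $Q^k\secat_\varphi(f)$ depends only on the homotopy class of $\varphi$, and we have $Q^k\secat_{\varphi\chi}(f)\leq Q^k\secat_\varphi(f)$ for any $\chi:K'\to K$.
\item[(b)] Given a homotopy commutative square
$$\xymatrix{A\ar[r]\ar[d]_f&C\ar[d]^g\\ X\ar[r]_\psi&Y,}$$
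we have $Q^k\secat_{\psi\varphi}(g)\leq Q^k\secat_\varphi(f)$. Equality holds if the square is a homotopy pull-back.
\end{enumerate}
In particular $Q^k\cat(\psi\varphi)\leq\min(Q^k\cat(\psi),Q^k\cat(\varphi))$.
\end{prop}

\begin{proof}
Part (a) holds because $Q^k_X(G_n(f))\to X$ is a fibration. It allows us to replace $K$ by a homotopy equivalent metrizable space, such as a simplicial complex with the metric topology. If a map $\alpha:U\to X$ factors through $f$ up to homotopy, then $\psi\alpha$ factors through $g$ up to homotopy, and the converse holds for a homotopy pull-back. So (b) follows from Corollary \ref{covers}.
\end{proof}

The next two statements are both proved by composing admissible maps.

\begin{prop}\label{subadditive}
Let $U_0,\dots,U_m$ be an open cover of a metrizable space $K$. For any $f:A\to X$ and $\varphi:K\to X$ we have
$$Q^k\secat_\varphi(f)+1\leq\sum_{i=0}^m\left(Q^k\secat_{\varphi|U_i}(f)+1\right).$$
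\end{prop}

\begin{proof}
By induction we may assume $m=1$. Let $n_i=Q^k\secat_{\varphi|U_i}(f)$ be finite, and choose $h_i$ admissible on $U_i$ with $\secat_{\varphi\pi_{h_i}}(f)=n_i$. Choose an open cover $V_0,V_1$ of $K$ and functions $\lambda_i:K\to[0,1]$ such that $\lambda_i=1$ on $V_i$ and the support of $\lambda_i$ lies in $U_i$. The formula
$$\tilde h_i(x,u)=\lambda_i(x)h_i(x,u)+(1-\lambda_i(x))u$$
defines an admissible map on $K$ which coincides with $h_i$ over $V_i$. The map
$$h(x,u)=\tilde h_1(x,\tilde h_0(x,u))$$
is then admissible too.

If $|\tilde h_0(x,u)|=1$, then $|h(x,u)|=1$. Hence $\pi_h^{-1}(V_0)\subset O(h_0)$. On the other hand, $(x,u)\mapsto(x,\tilde h_0(x,u))$ is a map $\pi_h^{-1}(V_1)\to O(h_1)$ over $K$. Pulling back the covers of $O(h_0)$ and $O(h_1)$, we cover $O(h)$ by $n_0+n_1+2$ open sets on which $\varphi\pi_h$ factors through $f$ up to homotopy. We conclude by Corollary \ref{covers}.
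\end{proof}

\begin{prop}\label{descent}
Let $h$ be admissible on a metrizable space $K$. For any $f:A\to X$ and $\varphi:K\to X$ we have $Q^k\secat_\varphi(f)=Q^k\secat_{\varphi\pi_h}(f)$.
\end{prop}

\begin{proof}
The inequality $\geq$ is Proposition \ref{basic}(a). Let $h':O(h)\times D^k\to D^k$ be admissible and define $H:K\times D^k\to D^k$ by
$$H(x,u)=\begin{cases}h'((x,u),rh(x,u))&\mbox{if }|h(x,u)|<1,\\ rh(x,u)&\mbox{if }|h(x,u)|>\frac12.\end{cases}$$
The formulas agree on the overlap because $h'$ is admissible. Thus $H$ is continuous and admissible, and $O(H)\subset O(h)$. The assignment $(x,u)\mapsto((x,u),rh(x,u))$ is a map $O(H)\to O(h')$ over $K$. Therefore $\secat_{\varphi\pi_H}(f)\leq\secat_{\varphi\pi_h\pi_{h'}}(f)$. Taking the minimum over $h'$ gives the inequality $\leq$.
\end{proof}

The map $H$ is a form of the multiplication $Q^kQ^k\to Q^k$ which is used for products in \cite{SST} and \cite{FV}.

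\subsection{Compositions and fibrations}

The following result sharpens \cite[Prop. 3.7]{FV}.

\begin{thm}\label{composition}
For any three maps $\varphi:K\to Y$, $\iota:X\to Y$ and $g:C\to Y$, we have
$$Q^k\secat_\varphi(g)+1\leq(Q^k\secat_\varphi(\iota)+1)(Q^k\secat_\iota(g)+1).$$
\end{thm}

\begin{proof}
We may assume that $K$ is metrizable and that $m=Q^k\secat_\varphi(\iota)$ and $p=Q^k\secat_\iota(g)$ are finite. By Corollary \ref{covers} there are an admissible map $h$, an open cover $U_0,\dots,U_m$ of $O(h)$, and maps $s_i:U_i\to X$ with $\varphi\pi_h|U_i\simeq\iota s_i$. Proposition \ref{basic}(a) gives $Q^k\secat_{\varphi\pi_h|U_i}(g)\leq p$ for each $i$. By Propositions \ref{descent} and \ref{subadditive},
$$Q^k\secat_\varphi(g)+1=Q^k\secat_{\varphi\pi_h}(g)+1\leq(m+1)(p+1).\qedhere$$
\end{proof}

\begin{thm}\label{fibration}
Let $F\stackrel{\iota}{\to}E\stackrel{\pi}{\to}B$ be a fibration with $B$ path-connected. For any map $g:C\to E$ we have
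$$Q^k\secat(g)+1\leq(Q^k\cat(\pi)+1)(Q^k\secat_\iota(g)+1).$$
In particular, for any homotopy commutative diagram
$$\xymatrix{A\ar[d]_f\ar[r]&C\ar[d]_g\\ F\ar[r]^\iota&E\ar[r]^\pi&B}$$
we have
$$Q^k\secat(g)\leq(Q^k\cat(B)+1)(Q^k\secat(f)+1)-1.$$
\end{thm}

\begin{proof}
The map $\iota$ is the homotopy pull-back of $\ast\to B$ along $\pi$. So $Q^k\secat(\iota)=Q^k\cat(\pi)$ by Proposition \ref{basic}(b), and the first inequality is Theorem \ref{composition} with $\varphi={\rm id}_E$. The second follows, since Proposition \ref{basic} gives $Q^k\cat(\pi)\leq Q^k\cat(B)$ and $Q^k\secat_\iota(g)\leq Q^k\secat(f)$.
\end{proof}

\begin{cor}\label{catTC}
For a fibration $F\to E\to B$ of path-connected spaces we have
\begin{enumerate}
\item[(a)] $Q^k\cat(E)\leq(Q^k\cat(B)+1)(Q^k\cat(F)+1)-1$;
\item[(b)] $Q^k\TC(E)\leq(Q^k\cat(B\times B)+1)(Q^k\TC(F)+1)-1$.
\end{enumerate}
\end{cor}

\begin{proof}
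For (a), let $f$ and $g$ be the inclusions of the base point. For (b), use the fibration $\pi\times\pi$ and let $f$ and $g$ be the diagonals of $F$ and $E$.
\end{proof}

\subsection{Cofibres and skeleta}

We will use two results of Fern\'andez Su\'arez and Vandembroucq.

\begin{thm}[{\cite[Th. 3.3 and Th. 3.11]{FV}}]\label{quoted}
\hspace{1mm}
\begin{enumerate}
\item[(a)] If $Q^k\cat(X)\leq n$, then $g_n:G_n(X)\to X$ is surjective in homology with any field coefficients, and the cup-length of $X$ is at most $n$.
\item[(b)] If $F\to E\to B$ is a fibration of path-connected spaces and $B$ is simply connected, then $Q^k\cat(E\cup CF)\leq Q^k\cat(B)$.
\end{enumerate}
\end{thm}

By (a), a simply connected space which is not contractible has $Q\cat\geq 1$. By (b) and (G2), a simply connected space $X$ satisfies
\begin{equation}\label{QcatG}
Q^k\cat(G_n(X))\leq Q^k\cat(X)\qquad\mbox{for all }n\geq 1.
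\end{equation}

Recall that a $d$-equivalence is a map which is bijective on $\pi_i$ for $i<d$ and surjective on $\pi_d$. The next statement is classical for $k=0$, and the usual argument extends.

\begin{prop}\label{skeleta}
Let $j:Z\to X$ be a $d$-equivalence of simply connected spaces, where $d\geq 2$ and $Z$ is a CW-complex of dimension at most $d$. If $n\geq 1$ and $Q^k\cat(j)\leq n$, then $Q^k\cat(Z)\leq n$.
\end{prop}

\begin{proof}
The map $\Omega j$ is a $(d-1)$-equivalence of path-connected spaces. Its join with the identity of a path-connected space is a map of simply connected spaces whose cofibre has no reduced homology in degrees $\leq d+1$, and is therefore a $(d+1)$-equivalence. Changing one factor of the join at a time, we see that $F_n(Z)\to F_n(X)$ is a $(d+1)$-equivalence. The same is then true after applying $\Omega^k\Sigma^k$. Consequently the natural map
$$Q^k_Z(G_n(Z))\to j^*Q^k_X(G_n(X))$$
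of fibrations over $Z$ is a $(d+1)$-equivalence. The target has a section by hypothesis, and this section lifts up to homotopy because $\dim Z\leq d$.
\end{proof}

\section{Spaces for which Qcat and cat differ}\label{gap}

\subsection{Complexes of Q-category one}

Let $e:S\to\widehat S$ be the profinite completion of a sphere $S$ of dimension at least $2$. We rely on the following three known results.
\begin{itemize}
\item[(M)] If $F$ is a connected infinite loop space whose fundamental group is torsion, then the space of pointed maps ${\rm map}_*(F,\widehat S)$ is weakly contractible (McGibbon \cite{McG}).
\item[(Z)] If $F\to W\to Y$ is a homotopy fibre sequence of connected CW-complexes and ${\rm map}_*(F,\widehat S)$ is weakly contractible, then $[Y,\widehat S]\to[W,\widehat S]$ is bijective (the Zabrodsky lemma, see \cite{Dwyer} or \cite[Section 1.H]{Farjoun}).
\item[(S)] If $W$ is a CW-complex of finite type, then a map $W\to\widehat S$ which is null-homotopic on every skeleton is null-homotopic (Sullivan \cite{Sullivan}).
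\end{itemize}
The principle that a fibration with such a fibre retains the completed homotopy information of a finite base is due to J. Neisendorfer \cite{Neisendorfer} and McGibbon \cite{McG2}. We apply it to the fibrewise stabilization of a path fibration.

\begin{thm}\label{large}
For every $N\geq 1$ there is a simply connected finite CW-complex $X$ with $Q\cat(X)=1$ and $\cat(X)\geq N$.
\end{thm}

\begin{proof}
Let $Y=(S^3)^N$ and $S=S^{3N}$, and let $c:Y\to S$ be the quotient map onto the smash product. Consider the mapping telescope of the sequence (\ref{sequence}) for the path fibration,
$$PY\to Q^1_Y(PY)\to Q^2_Y(PY)\to\cdots,$$
with its projection to $Y$. Homotopy groups commute with telescopes, so the homotopy fibre of this projection is weakly equivalent to $\Omega^\infty\Sigma^\infty\Omega Y$. As $\Omega Y$ is simply connected and of finite type, this infinite loop space is simply connected and has finitely generated homotopy groups. The same two properties then hold for the telescope. We can therefore represent the fibre sequence by
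$$F\stackrel{i}{\to}W\stackrel{\rho}{\to}Y,$$
where $F$ and $W$ are simply connected CW-complexes of finite type and $i$ is cellular.

The map $ec:Y\to\widehat S$ is essential, since it corresponds to $1$ under the bijection $[Y,\widehat S]\cong H^{3N}(Y;\widehat\Z)=\widehat\Z$. By (M) and (Z), $ec\rho$ is essential. By (S), there is $d\geq 2$ such that $c\rho$ is essential on the skeleton $W^{(d)}$. Let $M=W\cup_iCF$, and let
$$X=W^{(d)}\cup C(F^{(d-1)})$$
be the $d$-skeleton of $M$. Both are simply connected, and $X$ is finite.

We first show that $\cat(X)\geq N$. Since $\rho i$ is null-homotopic, $\rho$ extends to $M$. Let $(\rho_1,\dots,\rho_N):X\to(S^3)^N$ be the restriction of an extension, which we may take to be pointed. Its composite with $c$ is essential, being essential on $W^{(d)}$. This composite factors as
$$X\stackrel{\bar\Delta}{\longrightarrow}X^{\wedge N}\xrightarrow{\rho_1\wedge\cdots\wedge\rho_N}S,$$
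so the reduced diagonal $\bar\Delta$ is essential. The diagonal $X\to X^N$ therefore cannot be deformed into the fat wedge, which means that $\cat(X)\geq N$.

We now bound $Q\cat(X)$. Denote the inclusions by $w:W^{(d)}\to W$, $\psi:W\to M$ and $j:X\to M$. The compact space $W^{(d)}$ maps into a finite stage of the telescope. Hence $\rho w$ lifts to $Q^k_Y(PY)$ for some $k$, that is, $Q^k\cat(\rho w)=0$. The map $i$ is the homotopy pull-back of $\ast\to Y$ along $\rho$, and $\psi i$ is null-homotopic. Two applications of Proposition \ref{basic}(b) give
$$Q^k\cat(\psi w)\leq Q^k\secat_w(i)=Q^k\cat(\rho w)=0.$$
Now $X$ is the union of two open sets: the complement of the vertex of the cone, which deformation retracts onto $W^{(d)}$, and the open cone, which is contractible. The restriction of $j$ to each of them has $Q^k\cat$ equal to $0$. Thus $Q^k\cat(j)\leq 1$ by Proposition \ref{subadditive}, and $Q^k\cat(X)\leq 1$ by Proposition \ref{skeleta}. Finally $X$ is not contractible, so $Q\cat(X)=1$.
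\end{proof}

\subsection{Products with spheres}

We pass from these complexes to complexes satisfying the Ganea condition by means of two facts about Ganea spaces. The first one is a variant of Ginsburg's degeneration theorem \cite{Ginsburg}. Homology and cohomology have coefficients in a field $\Bbbk$ unless otherwise stated.

\begin{prop}\label{injective}
Let $X$ be a simply connected finite complex with $Q\cat(X)\leq 1$, and let $n\geq 1$. Then $(g_n)_*:H_*(G_n)\to H_*(X)$ is surjective, and it is injective on the image of $H_*(G_{n-1})$.
\end{prop}

\begin{proof}
By Theorem \ref{quoted}(a), $(g_1)_*$ is surjective, and hence so is $(g_n)_*$. By (G1) this says that the homology suspension $\widetilde H_*(\Omega X)\to\widetilde H_{*+1}(X)$ is surjective.

It follows that $H_*(\Omega X)$ is a tensor algebra, by the following standard argument. Filter the cobar construction of $X$ \cite{Adams} by word length; the filtration is finite in each degree. This gives a multiplicative spectral sequence which converges to $H_*(\Omega X)$ and starts with the tensor algebra $T(V)$, where $V$ is the desuspension of $\widetilde H_*(X)$. Its edge homomorphism is the homology suspension. So $V$ consists of permanent cycles, and all the differentials vanish. Lifting $V$ to $H_*(\Omega X)$, we obtain an isomorphism of algebras $T(V)\cong H_*(\Omega X)$. In particular, the spectral sequence (G3) has $E^2_s=0$ for $s\geq 2$.

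Let $x\in H_*(G_{n-1})$ have image zero in $H_*(X)$. By (G3) there is a least $s\geq n$ such that $x$ has image zero in $H_*(G_s)$. We must show that $s=n$, so suppose that $s\geq n+1$. The image $x'\in H_*(G_{s-1})$ of $x$ is non-zero, and $x'=\partial y$ for some $y\in H_{*+1}(G_s,G_{s-1})$. Since $x'$ comes from $G_{n-1}\subset G_{s-2}$, we have $d^1y=0$. As $s\geq 2$, the class $y$ is a $d^1$-boundary, and so it comes from $H_{*+1}(G_s)$. Then $x'=\partial y=0$, a contradiction.
\end{proof}

The first half of the next proof is a special case of Iwase's description of the category of a product \cite{Iwase}. We include it for completeness.

\begin{prop}\label{product}
Let $g:Z\to X$ be a map of path-connected finite complexes. Suppose that $\cat(Z\times S^m)\leq n$ for some $m,n\geq 1$. Then there is a map $\phi:Z\to G_n(X)$ such that $g_n\phi\simeq g$ and such that, for every field, the image of $\phi_*$ is contained in the image of $H_*(G_{n-1}(X))\to H_*(G_n(X))$.
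\end{prop}

\begin{proof}
Write $B=X\times S^m$ and $G_s=G_s(X)$. Put $P_0=G_0\times\ast$ and
$$P_s=G_s\times\ast\ \cup\ G_{s-1}\times S^m\qquad(s\geq 1).$$
Then $P_s\subset G_s\times S^m\subset P_{s+1}$, and these are spaces over $B$.

We claim that $G_s(B)\to B$ factors through $P_s$ up to homotopy. This is clear for $s=0$, so assume it for some $s$. Since $G_s\times S^m\to B$ is a fibration, we obtain a map
$$a:G_s(B)\to G_s\times S^m\subset P_{s+1}$$
which commutes strictly with the projections to $B$. It sends $F_s(B)$ into $F_s(X)\times\ast$. By (G2) this subspace is contractible inside $F_{s+1}(X)\times\ast$, which is a subspace of $P_{s+1}$ lying over the base point. So $a$ extends to a map $G_s(B)\cup CF_s(B)\to P_{s+1}$ over $B$, and the claim for $s+1$ follows from (G2).

Since $\cat(Z\times S^m)\leq n$, the map $g\times{\rm id}$ lifts to $G_n(B)$. We thus get a map
$$\psi=(\psi_1,\psi_2):Z\times S^m\to P_n\subset G_n\times S^m$$
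with $g_n\psi_1\simeq g\circ{\rm pr}_1$ and $\psi_2\simeq{\rm pr}_2$. Set $\phi(z)=\psi_1(z,\ast)$, so that $g_n\phi\simeq g$.

Let $\sigma$ generate $H^m(S^m)$, and let $\alpha\in H^*(G_n)$ vanish on $G_{n-1}$. The class $\alpha\times\sigma$ comes from $H^*(G_n\times S^m,P_n)$, so its pull-back by $\psi$ is zero. We have $\psi_1^*\alpha=\phi^*\alpha\times 1+\beta\times\sigma$ for some $\beta$, and $\sigma^2=0$. Hence
$$0=\psi_1^*\alpha\smile(1\times\sigma)=\phi^*\alpha\times\sigma,$$
and $\phi^*\alpha=0$. Thus $\phi^*$ vanishes on the kernel of $H^*(G_n)\to H^*(G_{n-1})$, which is the dual of the assertion.
\end{proof}

\begin{thm}\label{ganea}
Let $X$ be a simply connected finite complex with $Q\cat(X)=1$, and let $1\leq n<\cat(X)$. Let $d>\dim X$, and let $Z$ be the $d$-skeleton of a CW-complex of finite type homotopy equivalent to $G_n(X)$. Then
$$Q\cat(Z)=1,\qquad\cat(Z)=n,\qquad\cat(Z\times S^m)=n+1\quad\mbox{for all }m\geq 1.$$
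\end{thm}

\begin{proof}
The spaces $X$ and $F_n$ are simply connected and of finite type, so the same holds for $G_n$. Thus $Z$ exists and is a simply connected finite complex, with a $d$-equivalence $j:Z\to G_n$. By (\ref{QcatG}) and (G2) we have $Q\cat(j)\leq 1$ and $\cat(j)\leq n$. Proposition \ref{skeleta} gives $Q\cat(Z)\leq 1$ and $\cat(Z)\leq n$. Since $\cat(Z\times S^m)\leq\cat(Z)+1$, it suffices to prove that $\cat(Z\times S^m)>n$. Indeed, this forces $\cat(Z)=n$, and then $Z$ is not contractible, so that $Q\cat(Z)=1$.

Suppose that $\cat(Z\times S^m)\leq n$. Put $g=g_nj$, and let $\phi:Z\to G_n$ be given by Proposition \ref{product}. As $\dim Z\leq d$, we have $\phi\simeq j\theta$ for some $\theta:Z\to Z$, and then $g\theta\simeq g$. Let $T$ be the mapping telescope of
$$Z\stackrel{\theta}{\to}Z\stackrel{\theta}{\to}Z\stackrel{\theta}{\to}\cdots.$$
It is simply connected. A homotopy $g\theta\simeq g$ defines a map $\bar g:T\to X$ which restricts to $g$ on each copy of $Z$.

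Fix a field. In degrees $i\leq d$ both $j_*$ and $(g_n)_*$ are surjective, and so $\bar g_*$ is surjective. Now let $i<d$, and let $z\in H_i(Z)$ satisfy $g_*z=0$. The class $j_*\theta_*z=\phi_*z$ lies in the image of $H_i(G_{n-1})$, and its image in $H_i(X)$ is $g_*z=0$. By Proposition \ref{injective} it is zero. Since $j_*$ is injective in degree $i$, we get $\theta_*z=0$. The group $H_i(T)$ is the direct limit of the groups $H_i(Z)$ under $\theta_*$, so $\bar g_*$ is injective in degrees $i<d$.

Regarding $\bar g$ as an inclusion, we have shown that $H_i(X,T;\Bbbk)=0$ for $i\leq d$ and every field $\Bbbk$. By the universal coefficient theorem, for $i\leq d-1$ the group $H_i(X,T;\Z)$ is both torsion (take $\Bbbk=\mathbb Q$) and torsion-free (take $\Bbbk=\mathbb F_p$ in degree $i+1$). It is therefore zero, and $\bar g$ is a $(d-1)$-equivalence.

As $\dim X\leq d-1$, the map $\bar g$ has a homotopy section $X\to T$. By compactness this section takes values in a finite subtelescope, which deformation retracts onto a copy of $Z$. So $g=g_nj$ has a homotopy section, and hence so does $g_n$. This contradicts $\cat(X)>n$.
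\end{proof}

\begin{thm}\label{main}
For all integers $1\leq q\leq n$ there is a simply connected finite CW-complex $Z$ such that $Q\cat(Z)=q$, $\cat(Z)=n$ and $\cat(Z\times S^m)=n+1$ for all $m\geq 1$. In particular, the Ganea condition does not imply $Q\cat=\cat$ for finite complexes.
\end{thm}

\begin{proof}
Theorem \ref{large} with $N=n+1$ and Theorem \ref{ganea} provide such a complex $Z_n$ for $q=1$. In general, take $Z=Z_n\vee\CP^q$. By Theorem \ref{quoted}(a), $Q^k\cat(\CP^q)=q$ for all $k$.

If $A$ and $A'$ are non-contractible simply connected complexes, then
$$Q^k\cat(A\vee A')=\max(Q^k\cat(A),Q^k\cat(A')).$$
The inequality $\geq$ follows from Proposition \ref{basic}, since $A$ and $A'$ are retracts of the wedge. For the other one, note that for $s\geq 1$ the fibres of $Q^k_A(G_s(A))$ and $Q^k_{A'}(G_s(A'))$ are path-connected. Sections can thus be taken to be pointed, and by naturality two pointed sections combine into a section over $A\vee A'$.

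This gives $Q\cat(Z)=q$ and $\cat(Z)=n$. Finally $Z_n\times S^m$ is a retract of $Z\times S^m$, so that $n+1\leq\cat(Z\times S^m)\leq\cat(Z)+1$.
\end{proof}

\begin{rem}
The last section of \cite{FV} suggests looking for a counter-example among the cofibres $E\cup CF$ of fibrations, by way of Theorem \ref{quoted}(b). The space $G_n(X)\simeq G_{n-1}(X)\cup CF_{n-1}(X)$ is of this kind. It is not the particular space considered there, about which we make no claim.
\end{rem}

\subsection{Examples and observations}

As above, $Z_n$ denotes a complex given by Theorem \ref{main} for $q=1$.

\begin{enumerate}
\item Let $Z_n\to E\to B$ be any fibration with $B$ path-connected. Formula (\ref{old}) bounds $Q\cat(E)$ by $(n+1)(Q\cat(B)+1)-1$, whereas Corollary \ref{catTC} gives
$$Q\cat(E)\leq 2\,Q\cat(B)+1$$
for every $n$. Similarly, \cite[Cor. 3.2 and Th. 3.5]{FV} show that $Q\TC(Z_n)\leq Q\cat(Z_n\times Z_n)\leq 2$, while $\TC(Z_n)\geq\cat(Z_n)=n$. So $\TC-Q\TC$ is unbounded on finite complexes as well, and the factor $\TC(Z_n)+1\geq n+1$ of \cite[Cor. 3.9(b)]{FV} is replaced by $3$:
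$$Q\TC(E)\leq 3\,Q\cat(B\times B)+2.$$
Neither estimate holds with $\cat(E)$ or $\TC(E)$ on the left-hand side, as one sees by taking $E=Z_n\times B$ with $B$ finite and $n$ large.

\medskip
\item Theorem \ref{composition} is sharp for every $k$ and all finite values of the two factors. Let $a,b\geq 0$ and $Y=\CP^{(a+1)(b+1)-1}$. Take $\varphi={\rm id}_Y$, $g:\ast\to Y$, and a linear inclusion $\iota:\CP^b\to Y$. Split the homogeneous coordinates into $a+1$ blocks of size $b+1$. The open set where a given block is non-zero deforms into a linear $\CP^b$, so $Q^k\secat(\iota)\leq a$. We also have $Q^k\secat_\iota(g)\leq b$. By cup-length, $Q^k\cat(Y)+1=(a+1)(b+1)$, so all these inequalities are equalities. In the same way, the fibrations $S^2\to\CP^{2a+1}\to\mathbb HP^a$ give equality in Corollary \ref{catTC}(a).

\medskip
\item Let $X$ be a path-connected finite complex and $T^p$ the $p$-torus. It is known that $Q\cat(X\times T^p)=Q\cat(X)+p$ \cite[Cor. 12]{V}, and that $Q\cat(X\times T^p)=\cat(X\times T^p)$ for $p\geq\dim X+3$ (\cite[Rem. 7]{MV}, \cite[Section 3.5]{FV}). For such $p$ we obtain
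$$\cat(Z_n\times T^p)=p+1,\qquad\mbox{although}\qquad\cat(Z_n)+\cat(T^p)=p+n.$$
The defect in the product inequality can thus be arbitrarily large when one factor is a torus.

For $n\geq 2$, it follows that there is a least $p$ for which $Z_n\times T^p$ fails the Ganea condition, and $p\geq 1$ by Theorem \ref{main}. Hence there is a finite complex which satisfies the Ganea condition while its product with $S^1$ does not. The two quoted results also show what survives of the conjecture: $Q\cat(X)=\cat(X)$ if and only if $X\times T^p$ satisfies the Ganea condition for every $p\geq 0$.
\end{enumerate}

\medskip
The integer $d$ in the proof of Theorem \ref{large} comes from a compactness argument, so we obtain no upper bound for the dimension of $Z_n$. For $n\geq 2$, \cite[Th. 15]{V} shows that this dimension is at least $4n-2$.

\medskip
\noindent\textit{Question.} How fast does the least dimension of a simply connected finite complex with $Q\cat=1$ and $\cat=n$ grow with $n$?

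\end{document}
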